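# MF crossed products by free groups, without classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a direct proof of the Rainone–Schafhauser theorem: a reduced crossed product of a real rank zero ASH algebra by a free group is MF if and only if it is stably finite, and all its traces are MF. The proof uses no classification or structure theorem for inductive limits, and it does not use the Tikuisis–White–Winter theorem. It applies to arbitrary subhomogeneous building blocks.

## 1. Introduction

A C\*-algebra is *subhomogeneous* if the dimensions of its irreducible representations are bounded. It is *ASH* if it is an inductive limit of such algebras.

Let $\mathcal Q$ be the universal UHF algebra, $\mathcal Q_\omega$ its norm ultrapower, and $\operatorname{tr}$ the canonical trace. A separable C\*-algebra is *MF* if it embeds in $\mathcal Q_\omega$. A trace (always a tracial state) is *MF* if it equals $\operatorname{tr}\circ\varphi$ for a homomorphism $\varphi$ into $\mathcal Q_\omega$. Both are local approximation properties. So any ultrapower of $\mathcal Q$ may be used, and nonseparable algebras are tested on their separable subalgebras.

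**Theorem 1.** *Let $A$ be an ASH algebra of real rank zero and $\alpha$ an action of $\mathbb F_r$ on $A$, where $1\le r\le\infty$. Let $H_\alpha\subset K_0(A)$ be the subgroup generated by all $x-\alpha_{g*}(x)$. The following are equivalent:*

1. *$A\rtimes_\lambda\mathbb F_r$ is MF;*
2. *$A\rtimes_\lambda\mathbb F_r$ is stably finite;*
3. *$H_\alpha\cap K_0(A)^+=\{0\}$.*

*Moreover, every trace on $A\rtimes_\lambda\mathbb F_r$ is MF.*

### Previous results

This is Theorem 1.1 of the arXiv version of Rainone and Schafhauser's paper [RS]. It extends work of Brown [Br], Kerr–Nowak [KN] and Rainone [R] on AF algebras.

The proof in [RS] passes from ASH algebras to A$\mathbb T$ algebras and then to AF algebras. It uses:

- the Dadarlat–Gong reduction theorem and their classification by ordered total K-theory [DG];
- Elliott's classification and range theorems for A$\mathbb T$ algebras [E];
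- the Tikuisis–White–Winter theorem [TWW], for traces when $r=1$.

That proof needs the building blocks of [DG], and there are real rank zero ASH algebras outside the Dadarlat–Gong class [AEGL]. The journal version states the theorem for AH algebras (see [S1, Theorem 1.1] and the survey [S3]).

Schafhauser later proved the assertion about traces for locally type I algebras, and the equivalence of (1) and (2) for minimal actions. He used a classification of *full* homomorphisms into $\mathcal Q_\omega$ [S2, §§4, 6]. A full covariant homomorphism requires a faithful invariant trace, which (3) does not provide. I know of no earlier proof of (3)⇒(1) for all ASH algebras of real rank zero, nor of one for AH algebras that avoids their classification.

### What is new

We prove the following two statements directly. In both, $A$ is a separable unital ASH algebra of real rank zero, and $\varphi_*$ is the induced map on $K_0$.

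**Theorem 2 (uniqueness).** *Unital homomorphisms $\varphi,\psi:A\to\mathcal Q_\omega$ with $\varphi_*=\psi_*$ are unitarily equivalent.*

**Theorem 3 (existence).** *Let $H$ be a subgroup of $K_0(A)$.*

(a) *If $H\cap K_0(A)^+=\{0\}$, there is a unital embedding $\varphi:A\to\mathcal Q_\omega$ with $\varphi_*(H)=0$.*

(b) *If a trace $\tau$ vanishes on $H$, there is a unital homomorphism $\varphi:A\to\mathcal Q_\omega$ with $\varphi_*(H)=0$ and $\operatorname{tr}\circ\varphi=\tau$.*

For $H=H_\alpha$, Theorem 2 makes $\varphi\circ\alpha_g$ unitarily equivalent to $\varphi$. Freeness then gives a covariant representation, as in [R, RS].

The main new argument is the proof of Theorem 2, which assumes no fullness. The sizes of the projections $\varphi(p)$ may have infinitely many orders of magnitude. Compactness shows that only finitely many of them matter for a given finite set and tolerance. We treat these one at a time. Each costs a small direct summand, which $\varphi$ and $\psi$ already approximately contain.

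Theorem 3(a) is a form of the $K_0$-embedding property of Brown and Dadarlat [BD]. Moutzouris proved that property for ASH algebras using classification [M, Proposition 6.13]. Here it follows from a separation argument in a finite-dimensional vector space.

The simplification is that Sections 3 and 4, with one paragraph of Section 5, replace all of [DG], [E] and [TWW], as well as the reductions that connect them. The results we import are the general theorems (T1)–(T5) below.

## 2. Tools

Until Section 5, $A$ is separable, unital and of real rank zero. It is the closure of an increasing union of subhomogeneous subalgebras $A_n\ni1$. Every projection in $A$ can be approximated by projections in $\bigcup A_n$.

We use the basic facts about real rank zero from [BP]. It passes to matrix algebras, hereditary subalgebras and unitizations. Projections span a dense subspace and lift from quotients. There is an approximate unit of projections, which can be taken to be an increasing sequence in the $\sigma$-unital case.

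Suppose $C$ is unital with irreducible representations of dimension at most $d$. Let $X(C)$ be the space of unital homomorphisms $C\to M_n$, $n\le d$. It is compact for pointwise convergence. The extreme traces of $C$ are the normalized traces of its irreducible representations.

### Ultrapowers

*Reindexing* refers to Kirchberg's $\varepsilon$-test [KR, Lemma 3.1]. Consider countably many conditions $\lim_\omega f_n^k(x_n)=0$ on a sequence $(x_n)\in\prod X_n$, where $f_n^k:X_n\to[0,\infty)$. If every finite set of them can be satisfied to any accuracy, then all can be satisfied exactly.

Put $\mathbf Q=(\mathcal Q\otimes\mathcal K)_\omega\supset\mathcal Q_\omega$. The following standard facts are checked coordinatewise.

- A projection $e\in\mathbf Q$ lifts to projections $e_n$. Projections are classified and compared by the rational sequence $(\operatorname{Tr}e_n)$ modulo $\omega$. Thus $K_0(\mathbf Q)=\mathbb Q^{\mathbb N}/\omega$.
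- $\mathbf Q$ has real rank zero, and every separable subset lies in a corner $e\mathbf Qe$.
- Every nonzero corner is isomorphic to $\mathcal Q_\omega$. Its $K_1$ vanishes, its $K_0$ is a divisible subgroup of $K_0(\mathbf Q)$, and its partial isometries extend to unitaries.

For maps into $\mathbf Q$, write $\varphi\cong\psi$ for equivalence by a unitary in the unitization. Write $\varphi\approx_\varepsilon\psi$ *on $F$* if some such unitary $u$ satisfies $\|\varphi(c)-u\psi(c)u^*\|\le\varepsilon$ for $c\in F$. Direct sums are formed using $M_k(\mathcal K)\cong\mathcal K$, and $\varphi^k$ is the sum of $k$ copies of $\varphi$. Zero summands do not change the equivalence class.

For projections $e$ and $s\ne0$, consider $\lim_\omega \operatorname{Tr}e_n/\operatorname{Tr}s_n$. Write $e\ll s$ if this limit is zero, and $e\asymp s$ if it is finite and nonzero. Let $O(s)$ be the ideal generated by $s$, and $o(s)$ the ideal generated by all $e\ll s$. A projection lies in $O(s)$ exactly when the limit is finite, and in $o(s)$ exactly when it is zero.

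**(Q1)** Every separable subset of $o(s)$ lies in a corner $e\mathbf Qe$ with $e\ll s$. Indeed, apply reindexing to an approximate unit of projections of $o(s)$.

**(Q2)** If $e\asymp s$, the image of $e\mathbf Qe\cong\mathcal Q_\omega$ in $\mathbf Q/o(s)$ is $\mathcal R^\omega$, the tracial ultrapower of the hyperfinite II$_1$ factor. Indeed, the kernel has the same projections as $\{x:\operatorname{tr}(x^*x)=0\}$, so the two ideals coincide. Kaplansky's density theorem identifies the quotient.

### Quoted theorems

Elements of $KK(B,D)$ are represented by *Cuntz pairs*: pairs of homomorphisms $B\to M(D\otimes\mathcal K)$ whose difference takes values in $D\otimes\mathcal K$. Call a representation of $B$ on $\ell^2$ *large* if it is faithful, has infinite multiplicity and has infinite-dimensional null space. We regard it as a map into $M(D\otimes\mathcal K)$.

**(T1) The UCT** [RoS]. Let $B$ be a separable ASH algebra. Let $D$ be $\sigma$-unital, with $K_1(D)=0$ and $K_0(D)$ divisible. Then the natural map $KK(B,D)\to\operatorname{Hom}(K_0(B),K_0(D))$ is bijective.

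**(T2) Absorption.** Let $B$ be separable and nuclear, $D$ be $\sigma$-unital, and $\lambda$ be a large representation of $B$. By Kasparov [K], $\lambda$ is absorbing. This has two consequences.

(a) If $D$ is separable, every class in $KK(B,D)$ is represented by a pair $(\theta,\lambda)$ (see [S2, Proposition 2.6]).

(b) If $(\theta,\theta')$ represents zero, then $\theta\oplus\lambda$ and $\theta'\oplus\lambda$ are approximately unitarily equivalent by unitaries in $1+D\otimes\mathcal K$ (Dadarlat–Eilers [DE1, Theorem 3.8]).

**(T3) Connes's theorem** [C]. Every trace on a separable unital nuclear C\*-algebra is induced by a unital homomorphism into $\mathcal R^\omega$. This homomorphism is unique up to unitary equivalence (see [S2, §1.1]).

**(T4) Positivity.** Let $C$ be nonzero, unital and subhomogeneous. If $z\in K_0(C)$ is strictly positive on every trace, then a positive multiple of $z$ is the class of a nonzero projection. This combines [G, Theorem 4.12] with the fact that states on $K_0(C)$ come from traces [BR, H].

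**(T5) Free groups.** The algebra $C^*_\lambda(\mathbb F_r)$ is exact [BO, Proposition 5.1.8] and has a trace-preserving embedding into $\mathcal Q_\omega$ [HT]. For $r\ge2$, every trace on $A\rtimes_\lambda\mathbb F_r$ factors through the canonical expectation $\mathbb E$ onto $A$ [HS].

## 3. Uniqueness

Fix $C=A_{n_0}$, a finite self-adjoint set $F\subset C$ of contractions with $1\in F$, and $0<\varepsilon<1/8$. Approximations are on $F$ unless stated otherwise.

Let $I$ be an ideal of $A$. Call a homomorphism $\gamma:A\to\mathbf Q$ *$I$-elementary* if it is represented by completely positive contractions $\gamma_n:A\to\mathcal Q\otimes\mathcal K$ that vanish on $I$ and restrict to homomorphisms with finite-dimensional range on $C$.

The first lemma says which elementary homomorphisms are approximately contained in a given homomorphism. Part (a) is a version of excision, as in [AAP, P].

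**Lemma 4.** *There are irreducible representations $\pi_1,\dots,\pi_k$ of $C$ and projections $q_1,\dots,q_k\in A$ with the following properties.*

(a) *If $\varphi:A\to\mathbf Q$ is a homomorphism and $f\precsim\varphi(q_i)$ is a projection, then $\varphi\approx_\varepsilon(\pi_i\otimes f)\oplus\varphi'$ for some map $\varphi':F\to\mathbf Q$.*

(b) *If $\gamma$ is $I$-elementary, then $\gamma\approx_\varepsilon\bigoplus_{i:\,q_i\notin I}\pi_i\otimes f_i$ for some projections $f_i\precsim\gamma(1)$.*

*Proof.* We first attach a projection satisfying (a) to every irreducible representation $\pi:C\to M_n$.

Choose a row $Y=(y_1,\dots,y_n)$ over $C$ with $\pi(y_i)=e_{i1}$. Let $z$ run through the entries of
$$Y^*Y-1_n\qquad\text{and}\qquad cY-Y\pi(c)\quad(c\in F),$$
and put $h=\sum z^*z$. Each $\pi(z)$ kills the first basis vector, so $0$ is an eigenvalue of $\pi(h)$.

Given $\delta>0$, choose a self-adjoint element of $A$ with finite spectrum within $\delta$ of $h$. Let $q$ be its spectral projection for $(-\infty,2\delta]$. Then $\|qhq\|\le3\delta$, and for every ideal $I$,
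$$q\in I\quad\Longrightarrow\quad h\ge\delta\ \text{ in }A/I. \tag{1}$$
We have $\|zq\|\le\sqrt{3\delta}$ for all $z$. So, for small enough $\delta$, the polar decomposition of $Y(1_n\otimes q)$ gives a row $V$ over $A$ with
$$V^*V=1_n\otimes q,\qquad \|cV-V\pi(c)\|\le\varepsilon/2\quad(c\in F).$$

To prove (a), we may assume $f\le\varphi(q)$. The row $W=\varphi(V)(1_n\otimes f)$ satisfies $W^*W=1_n\otimes f$ and $\|\varphi(c)W-W\pi(c)\|\le\varepsilon/2$. Put $P=WW^*$. Since $F=F^*$,
$$\|\varphi(c)-W\pi(c)W^*-(1-P)\varphi(c)(1-P)\|\le\varepsilon\quad(c\in F).$$
This is (a). Denote the chosen data by $h_\pi,\delta_\pi,q_\pi$.

For each $\sigma\in X(C)$, fix a decomposition into irreducible summands. Let $U_\sigma$ consist of those $\rho\in X(C)$ of the same dimension such that

- $\|\rho(c)-\sigma(c)\|<\varepsilon$ for $c\in F$, and
- $\rho(h_\pi)$ has an eigenvalue below $\delta_\pi$ for each summand $\pi$ of $\sigma$.

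This is an open neighbourhood of $\sigma$. Take a finite subcover of $X(C)$. Let $\pi_1,\dots,\pi_k$ be the summands of the corresponding $\sigma$'s, and put $q_i=q_{\pi_i}$.

If $\rho\in U_\sigma$ vanishes on $C\cap I$, then (1) shows that $q_\pi\notin I$ for every summand $\pi$ of $\sigma$. Now let $\gamma$ be $I$-elementary. Each $\gamma_n|_C$ is equivalent to a finite sum of maps $\rho\otimes e$, where $e$ is a projection and $\rho$ is irreducible and zero on $C\cap I$. Replace each $\rho$ by a $\sigma$ from the subcover with $\rho\in U_\sigma$, and collect terms. This gives (b). ∎

The second lemma treats one order of magnitude. It is a relative version of Schafhauser's trace-kernel argument [S2], combined with truncation as in [DE2].

**Lemma 5.** *Let $\varphi,\psi:A\to\mathbf Q$ be homomorphisms with $\varphi_*=\psi_*$. Let $q\in A$ be a projection with $s=\varphi(q)\neq0$. Suppose $\varphi=\psi$ on an ideal $I$ with $\varphi(I)\subset o(s)$. Then there is an $I$-elementary $\gamma$ with $\gamma(1)\ll s$ such that*
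$$(\varphi\oplus\gamma)|_L\cong(\psi\oplus\gamma)|_L,\qquad\text{where } L=\varphi^{-1}(O(s)).$$

*Proof.* Bars over subalgebras of $A$ denote their images in $A/I$. Take $m\ge n_0$, a projection $p\in L\cap A_m$ with $q\precsim p$, a finite set $G\subset pA_mp$, and $\delta>0$. We shall find a finite-dimensional representation $\rho$ of $\bar A_m$ and a projection $e\ll s$ such that
$$\varphi\oplus(\rho\otimes e)\approx_\delta\psi\oplus(\rho\otimes e)\quad\text{on }G. \tag{2}$$

This suffices. Since $L$ has an approximate unit of projections, every finite subset of $L$ can be approximated by such a $G$, with $m$ as large as we like. By Arveson's theorem, $\rho$ extends to a unital completely positive map on $\bar A$. Reindexing then produces $\gamma=(\gamma_n)$ and the unitary. The quantities tested are the multiplicativity errors of $\gamma_n$, the conjugation errors on $L$, and $\operatorname{Tr}\gamma_n(1)/\operatorname{Tr}s_n$.

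Put $B=pAp$ and $J=o(s)$. Note that $\varphi(p)\asymp s$.

*Step 1: we may assume that $\varphi(b)-\psi(b)\in J$ for all $b\in B$.*

The projections $\varphi(p)$ and $\psi(p)$ are unitarily equivalent. After conjugating one to the other, we obtain two unital homomorphisms $B\to\mathcal R^\omega$ by (Q2). Their traces agree on projections, hence on $B$. By (T3) they are unitarily equivalent. Unitaries in $\mathcal R^\omega$ are exponentials, so they lift. Thus there is a unitary $u$ with $\varphi(b)-u\psi(b)u^*\in J$ for all $b\in B$.

We correct $u$ so as to keep the agreement on $I$. By (Q1), some projection $f\in J$ acts as a unit on $\varphi(I)$. The partial isometry $fu^*$ lies in a corner of $J$, so it extends to a unitary $v\in1+J$. Then $vuf=f$. Replace $\psi$ by $\operatorname{Ad}(vu)\circ\psi$, which still equals $\varphi$ on $I$.

*Step 2: a trivial KK-class.*

Let $E=C^*(\varphi(B),\psi(B))$, and let $E_0$ be the ideal of $E$ generated by the differences $\varphi(b)-\psi(b)$. Put $D=\overline{E_0\mathbf QE_0}$. This is a $\sigma$-unital hereditary subalgebra of $J$, and $E$ acts on it by multipliers. If $D=0$, then (2) is trivial, so assume $D\neq0$.

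The set $\varphi(pIp)=\psi(pIp)$ is an ideal of $E$. For $a\in pIp$ and $b\in B$,
$$\varphi(a)(\varphi(b)-\psi(b))=\varphi(ab)-\psi(ab)=0.$$
So this ideal annihilates $D$. Hence $\varphi$ and $\psi$ induce a Cuntz pair $\bar\varphi,\bar\psi:\bar B\to M(D)$.

The algebra $D$ is the closure of an increasing union of corners of $\mathbf Q$. Thus $K_1(D)=0$, and $K_0(D)$ is a divisible subgroup of $K_0(\mathbf Q)$. A projection over $\bar B$ lifts to a projection $p'$ over $B$, and the pair sends its class to $[\varphi(p')]-[\psi(p')]=0$. Since $\bar B$ is ASH, (T1) shows that the pair represents zero in $KK(\bar B,D)$.

*Step 3: truncation.*

Let $\lambda$ be a large representation of $\bar A$. Its restriction to $\bar B$ is also large. By (T2)(b), there is a unitary $w\in1+D\otimes\mathcal K$ with
$$\|(\bar\varphi\oplus\lambda)(b)-w(\bar\psi\oplus\lambda)(b)w^*\|<\delta\qquad(b\in G).$$
By Voiculescu's theorem, $\lambda|_{\bar A_m}$ is approximately unitarily equivalent to a direct sum of finite-dimensional representations, including zero ones. The inequality is strict, so we may replace $\lambda$ by this sum. We may then perturb $w$ to be the identity outside finitely many summands, and discard the others.

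Up to zero summands, the inequality now holds with a finite-dimensional representation $\rho$ of $\bar A_m$ in place of $\lambda$, and with $w\in1+M_N(D)$ for some $N$. By (Q1), choose a projection $e\ll s$ acting as a unit on $E_0$, and hence on $D$. The element
$$\big(\varphi(b)\oplus(\rho(b)\otimes e)\big)-w\big(\psi(b)\oplus(\rho(b)\otimes e)\big)w^*$$
lies in $M_N(D)$, so its norm can be computed in $M_N(M(D))$. There it is less than $\delta$ for $b\in G$. This proves (2). ∎

**Proof of Theorem 2.** Take $\pi_i,q_i$ $(i\le k)$ from Lemma 4. Among the nonzero projections in the list $\varphi(1),\varphi(q_1),\dots,\varphi(q_k)$, choose one from each $\asymp$-class:
$$s_1\ll s_2\ll\dots\ll s_l=\varphi(1).$$
Put $I_0=\ker\varphi$ and $I_j=\varphi^{-1}(O(s_j))$, so that $I_l=A$. The kernels of $\varphi$ and $\psi$ contain the same projections. Hence $\varphi=\psi=0$ on $I_0$.

We construct $I_{j-1}$-elementary homomorphisms $\gamma_j$, with $\gamma_j(1)\ll s_j$, such that
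$$\varphi_j=\varphi\oplus\gamma_1\oplus\dots\oplus\gamma_j\quad\text{and}\quad\psi_j=\psi\oplus\gamma_1\oplus\dots\oplus\gamma_j$$
are unitarily equivalent on $I_j$. Suppose this is done for $j-1$, and write $s_j=\varphi(q)$ with $q$ a projection. The summands added so far take values in $o(s_j)$. Therefore
$$\varphi_{j-1}(q)\asymp s_j,\qquad\varphi_{j-1}(I_{j-1})\subset o(s_j),\qquad\varphi_{j-1}^{-1}(O(s_j))=I_j.$$
Lemma 5, applied to $\varphi_{j-1}$ and a conjugate of $\psi_{j-1}$, gives $\gamma_j$. With $\gamma=\bigoplus_j\gamma_j$, we obtain
$$\varphi\oplus\gamma\cong\psi\oplus\gamma. \tag{3}$$

Next we remove $\gamma$. If $q_i\notin I_{j-1}$, then $\varphi(q_i)\asymp s_{j'}$ for some $j'\ge j$, so $\gamma_j(1)\ll\varphi(q_i)$. Applying Lemma 4(b) to each $\gamma_j$ therefore gives
$$\gamma^k\approx_\varepsilon\bigoplus_{i=1}^k\pi_i\otimes f_i,\qquad f_i\precsim\varphi(q_i)\sim\psi(q_i).$$
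Apply Lemma 4(a), using one copy of $\varphi$, or of $\psi$, for each $i$. We get maps $\varphi',\psi'$ on $F$ with
$$\varphi^k\approx_{2\varepsilon}\gamma^k\oplus\varphi',\qquad\psi^k\approx_{2\varepsilon}\gamma^k\oplus\psi'.$$
By (3),
$$\varphi^k\oplus\varphi^k\approx_{2\varepsilon}\varphi^k\oplus\gamma^k\oplus\varphi'\cong\psi^k\oplus\gamma^k\oplus\varphi'\approx_{2\varepsilon}\psi^k\oplus\varphi^k.$$
The same holds with $\varphi$ and $\psi$ exchanged. Hence $\varphi^{2k}\approx_{8\varepsilon}\psi^{2k}$.

It remains to remove the multiplicity. Since $1\in F$, we can change the implementing unitary by at most $16\varepsilon$ so that it commutes with the common unit. This gives a unitary $u\in M_{2k}\otimes\mathcal Q_\omega$ with
$$\|1\otimes\varphi(c)-u(1\otimes\psi(c))u^*\|\le40\varepsilon\qquad(c\in F).$$
Let $S$ be the separable algebra generated by $\varphi(A)$, $\psi(A)$ and the entries of $u$. There is a unital copy of $M_{2k}$ in $\mathcal Q_\omega\cap S'$. The multiplication map $M_{2k}\otimes S\to\mathcal Q_\omega$ sends $u$ to a unitary conjugating $\psi$ to within $40\varepsilon$ of $\varphi$ on $F$. Since $C$, $F$ and $\varepsilon$ were arbitrary, reindexing finishes the proof. ∎

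## 4. Existence

**Proof of Theorem 3.** Choose a maximal $\mathbb Z$-independent family $x_1,x_2,\dots$ in $H$, possibly finite. Since $K_0(\mathbf Q)$ is torsion free, it suffices to kill these elements. Write $x_i=[p_i]-[p_i']$, with projections over $\bigcup A_n$.

Fix $m$, an algebra $C=A_n$, and a finite set $G\subset C$ containing the entries of $p_i,p_i'$ for $i\le m$. Regard $x_1,\dots,x_m$ as elements of $K_0(C)$. They form a basis of a subspace $V\subset K_0(C)\otimes\mathbb R$.

Fix a small $\delta>0$. An *almost representation* is a completely positive contraction $\rho:C\to\mathcal Q\otimes\mathcal K$ with $\|\rho(ab)-\rho(a)\rho(b)\|<\delta$ for $a,b\in G$. The elements $\rho(p_i)$ and $\rho(p_i')$ are close to projections. Let $\hat\rho(x_i)\in\mathbb Q$ be the difference of the traces of these projections. This defines $\hat\rho\in V^*$, which is additive under direct sums. Finite-dimensional representations are almost representations, and for them $\hat\rho$ is given by ranks.

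We shall find an almost representation $\rho$ with $\hat\rho=0$ such that:

- in case (a), $\|\rho(c)\|=\|c\|$ for $c\in G$;
- in case (b), $\rho$ is a unital map into $\mathcal Q$ and $|\operatorname{tr}\rho(c)-\tau(c)|<\delta$ for $c\in G$.

Letting $m$, $C$ and $G$ grow and $\delta\to0$ then gives a homomorphism $\varphi:A\to\mathbf Q$ that kills every $x_i$. Viewed as a map into $\varphi(1)\mathbf Q\varphi(1)\cong\mathcal Q_\omega$, it has the required properties.

*Case (b).* The set $\{(\operatorname{tr}\circ\sigma)|_G:\sigma\in X(C)\}\subset\mathbb C^G$ is compact, so its convex hull is closed. By Krein–Milman, $\tau=\sum t_j\operatorname{tr}\circ\sigma_j$ on $G$ for finitely many $\sigma_j\in X(C)$ and $t_j>0$ with sum $1$. The equations
$$\sum_j t_j=1,\qquad\sum_jt_j(\operatorname{tr}\circ\sigma_j)(x_i)=0\quad(i\le m)$$
have rational coefficients. They therefore have positive rational solutions arbitrarily close to $(t_j)$. Take the direct sum of the $\sigma_j$ in these proportions, and embed it unitally in $\mathcal Q$.

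*Case (a).* We prove the following.

**Claim.** *No nonzero $\xi\in V$ satisfies $\hat\rho(\xi)\ge0$ for all almost representations $\rho$.*

Granting this, the convex cone generated by the $\hat\rho$ lies in no half-space, so it is all of $V^*$. Choose a finite-dimensional representation $\pi$ that preserves the norms of the elements of $G$. Write $-\hat\pi=\sum t_j\hat\rho_j$ with $t_j>0$. As in case (b), we may take the $t_j$ rational. After clearing denominators, a direct sum of copies of $\pi$ and the $\rho_j$ is the required $\rho$.

To prove the claim, suppose such a $\xi$ exists. Let $N$ be the intersection of the kernels of the irreducible representations $\pi$ of $C$ with $\hat\pi(\xi)=0$. If there are none, put $N=C$.

*Step 1: $\xi$ vanishes in $K_0(C/N)\otimes\mathbb R$.*

We may assume $N\ne C$. Choose a large representation $\lambda$ of $C/N$ that is a direct sum of such representations $\pi$ and of one-dimensional zero representations. Let $P_k$ be the projection onto the first $k$ summands, and put $\lambda_k=P_k\lambda$.

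Let $f:K_0(C/N)\to\mathbb Q=K_0(\mathcal Q)$ be any homomorphism. By (T1) and (T2)(a), it is induced by a Cuntz pair $(\theta,\lambda)$. Put $\rho_k=P_k\theta(\cdot)P_k$. Since $\theta-\lambda$ takes values in $\mathcal Q\otimes\mathcal K$,
$$\|\theta(c)-\rho_k(c)-(1-P_k)\lambda(c)\|\to0\qquad(c\in C/N).$$
So, for large $k$, $\rho_k$ defines an almost representation of $C$, and $f=\hat\rho_k-\hat\lambda_k$ on $V$. Hence $f(\xi)=\hat\rho_k(\xi)\ge0$. The same applies to $-f$. Thus $f(\xi)=0$ for every $f$, which proves Step 1. In particular, $N\ne0$.

*Step 2: an integral element.*

The kernel of $V\to K_0(C/N)\otimes\mathbb R$ is defined over $\mathbb Q$. Every irreducible $\pi$ with $\pi(N)\ne0$ has $\hat\pi(\xi)>0$. Only finitely many functionals $\hat\pi$ occur for irreducible $\pi$, because the numbers $\hat\pi(x_i)$ are bounded integers.

Approximate $\xi$ by a rational vector in that kernel, and take a suitable multiple. We obtain $x\in\sum\mathbb Zx_i$ which vanishes in $K_0(C/N)$ and satisfies
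$$\hat\pi(x)\ge1\quad\text{whenever }\pi(N)\ne0. \tag{4}$$
This holds first for irreducible $\pi$. Since $\hat\pi(x)=0$ when $\pi(N)=0$, it then holds for all finite-dimensional $\pi$.

*Step 3: a multiple of $x$ is positive in $K_0(A)$.*

By exactness of K-theory, $x$ comes from $K_0(N)$. The ideal $L$ of $A$ generated by $N$ has an approximate unit of projections. So the image of $x$ in $K_0(A)$ comes from $K_0(eAe)$ for some nonzero projection $e\in L\cap\bigcup A_j$. For large $j$, the projection $e$ lies in the ideal of $A_j$ generated by $N$, and the image of $x$ in $K_0(A_j)$ comes from some $z\in K_0(eA_je)$.

Every irreducible representation of $eA_je$ is the compression of an irreducible representation $\pi$ of $A_j$ with $\pi(e)\ne0$. Then $\pi(N)\ne0$, so by (4) its rank on $z$ is at least $1$. The dimensions of these representations are bounded, so every trace on $eA_je$ is strictly positive on $z$.

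By (T4), a positive multiple of the image of $x$ in $K_0(A)$ is the class of a nonzero projection. This class lies in $H$, and it is nonzero because $A$ is stably finite. That contradicts $H\cap K_0(A)^+=\{0\}$ and proves the claim. ∎

## 5. Proof of Theorem 1

MF algebras are stably finite, so (1) implies (2). The group $H_\alpha$ vanishes in $K_0(A\rtimes_\lambda\mathbb F_r)$, and a nonzero projection over a stably finite algebra has nonzero class. So (2) implies (3).

**Reductions.** For the remaining assertions we may assume that $A$ is unital. Indeed, unitizing does not change $H_\alpha$, and a projection over $\tilde A$ whose class lies in $K_0(A)$ is a projection over $A$. So (3) is preserved. Also, traces extend from the ideal $A\rtimes_\lambda\mathbb F_r$ to $\tilde A\rtimes_\lambda\mathbb F_r$.

We may also assume that $A$ is separable. By the usual countable exhaustion, every separable subset lies in a separable unital invariant ASH subalgebra of real rank zero. Condition (3) passes to this subalgebra because $A$ is stably finite, and both conclusions are local.

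**From $K_0$ to the crossed product.** This step follows [KN, RS]. Let $\varphi:A\to\mathcal Q_\omega$ be a unital homomorphism with $\varphi_*(H_\alpha)=0$. For each free generator $g$, Theorem 2 gives a unitary $w_g$ with $\varphi\circ\alpha_g=\operatorname{Ad}w_g\circ\varphi$. These unitaries define a covariant representation $(\varphi,w)$.

Put $R=C^*_\lambda(\mathbb F_r)$, with canonical trace $\tau_R$. There are homomorphisms
$$A\rtimes_\lambda\mathbb F_r\longrightarrow\mathcal Q_\omega\otimes R\longrightarrow(\mathcal Q\otimes R)_\omega .$$
The first is $au_g\mapsto\varphi(a)w_g\otimes\lambda_g$, and exists by Fell absorption [BO, Proposition 4.1.7]. The second is induced by the natural map $\ell^\infty(\mathcal Q)\otimes R\to\ell^\infty(\mathcal Q\otimes R)$, and exists because $R$ is exact. Their composite $\Phi$ satisfies
$$(\mathrm{id}\otimes\tau_R)_\omega\circ\Phi=\varphi\circ\mathbb E.$$
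Since $\mathbb E$ is faithful, $\Phi$ is injective whenever $\varphi$ is.

By (T5), $\mathcal Q\otimes R$ embeds trace-preservingly in $(\mathcal Q\otimes\mathcal Q)_\omega\cong\mathcal Q_\omega$. So we may regard $\Phi$ as a map into $(\mathcal Q_\omega)_\omega$, which is an ultrapower of $\mathcal Q$. Consequently, the trace $\operatorname{tr}\circ\varphi\circ\mathbb E$ is MF, and the crossed product is MF if $\varphi$ is injective.

With Theorem 3(a), this proves (3)⇒(1).

**Traces.** Let $\sigma$ be a trace on $A\rtimes_\lambda\mathbb F_r$. Its restriction $\tau$ to $A$ is invariant, so it vanishes on $H_\alpha$. Take $\varphi$ from Theorem 3(b). If $r\ge2$, then $\sigma=\tau\circ\mathbb E$ by (T5), and we are done.

Let $r=1$. Write $u$ for the canonical unitary of $A\rtimes\mathbb Z$, and $w\in\mathcal Q_\omega$ for the unitary implementing the action on $\varphi(A)$. Let $\kappa:\mathcal Q_\omega\to\mathcal R^\omega$ be the quotient map. By (T3), $\sigma$ is induced by a unital homomorphism $\theta:A\rtimes\mathbb Z\to\mathcal R^\omega$, and we may arrange that $\theta|_A=\kappa\circ\varphi$.

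The unitary $\kappa(w)^*\theta(u)$ lies in the von Neumann algebra $\theta(A)'\cap\mathcal R^\omega$. It therefore equals $e^{i\kappa(h)}$ for some self-adjoint $h\in\mathcal Q_\omega$ with $[h,\varphi(A)]\subset\ker\kappa$.

We correct $h$ as in [KR]. Reindexing a quasicentral approximate unit of $\ker\kappa$ gives a positive contraction $z\in\ker\kappa$ that commutes with $\varphi(A)$ and acts as a unit on $[h,\varphi(A)]$. Then $h'=(1-z)h(1-z)$ commutes with $\varphi(A)$, and $\kappa(h')=\kappa(h)$. The covariant pair $(\varphi,we^{ih'})$ defines a homomorphism from $A\rtimes\mathbb Z=A\rtimes_\lambda\mathbb Z$ to $\mathcal Q_\omega$ that lifts $\theta$. Hence $\sigma$ is MF. ∎
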